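# The higher Milnor identity holds on a diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Malkiewich lifted Milnor's identity between Reidemeister torsion and the Lefschetz zeta function to higher algebraic K-theory. We give a shorter proof. The zeta function is a natural automorphism of the functor that defines the torsion. It therefore gives a square of maps of K-theory spaces, with two sides equal to $\zeta(t^{-1})$ and $\tau(t)$ and with diagonal equal to $t$. The required homotopy is a straight line in this square. The same argument proves the version for chain complexes without the sphere theorem.

## 1. The theorem

Let $A$ be an associative unital ring. Let $S\subset A[t]$ be a multiplicative set of monic central polynomials containing $t$. For $p\in S$ of degree $n$, put $\tilde p(t)=t^np(t^{-1})$, and set

$$T=\{\tilde p:p\in S\},\qquad R=S^{-1}A[t],\qquad R'=T^{-1}A[t].$$

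Since $\tilde p(t^{-1})=t^{-n}p(t)$ is a unit of $R$, the substitution $t\mapsto t^{-1}$ defines a ring map $\sigma\colon R'\to R$.

Write $\mathcal P(B)$ for the category of finitely generated projective right $B$-modules. Let $\mathcal E=\operatorname{End}^S_A$ be the category of pairs $(P,f)$, where $P\in\mathcal P(A)$ and $f$ is an endomorphism with $p(f)=0$ for some $p\in S$. There are exact functors

$$F(P,f)=P\otimes_AR,\qquad F'(P,f)=P\otimes_AR'.$$

A natural automorphism $a$ of an exact functor $\mathcal E\to\mathcal P(B)$ determines a map $\langle a\rangle\colon K(\mathcal E)\to LK(B)$ to the free loop space, recalled in §2. Klein and Malkiewich define the *torsion* and the *zeta function* by

$$\tau(t)=\langle t-f\rangle\colon K(\mathcal E)\to LK(R),\qquad 
\zeta(t)=\langle(1-tf)^{-1}\rangle\colon K(\mathcal E)\to LK(R'),$$

and put $\zeta(t^{-1})=LK(\sigma)\circ\zeta(t)$. Let $*$ denote concatenation of loops.

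**Theorem** (Klein–Malkiewich [KM, Theorem 5.1]). *There is a homotopy*

$$\zeta(t^{-1})*\tau(t)\ \simeq\ \langle t\rangle\colon\ K(\operatorname{End}_A^S)\longrightarrow LK(R)$$

*over $K(A)\to K(R)$. That is, throughout the homotopy the loop assigned to $x$ is based at its image under $KF\colon K(\mathcal E)\to K(A)\to K(R)$.*

### Previous work

Milnor [Mi] proved the numerical identity $\zeta(t^{-1})\tau(t)=t^\chi$ over a field. The only proof of the higher identity that I know is in [KM], which I cite by its arXiv numbering. That proof has three parts.

1. It makes the K-theory of automorphisms into a fibrewise topological group over $K(R)$, by commuting K-theory with a pullback.
2. It shows that composition in this group corresponds to concatenation of loops up to homotopy [KM, Lemma 2.8]. The homotopy is built simplex by simplex and then realized.
3. It applies this to $(1-t^{-1}f)^{-1}(t-f)=t$.

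The version for chain complexes [KM, Theorem 6.9] is then deduced through a comparison of models. This uses Waldhausen's sphere theorem, whose hypotheses are checked in [KM, Appendix C]. The authors remark that a direct argument is possible, but do not give one.

### What is new

We keep the algebraic identity in part 3 and remove parts 1 and 2. The extra input is that its two factors **commute**. This makes the zeta function an automorphism of the torsion functor, and it turns Milnor's identity into an *equality* of maps, equation (3) below. The homotopy is then given by one formula.

The same method treats chain complexes in a few lines, with no comparison of models. We also check that $\tau$ and $\zeta$ are defined by polynomial division, in place of the two exact sequences used in [KM].

The tools are classical. Natural transformations give homotopies [Se], [W, Proposition 1.3.1]. Lemma 1 is the standard functoriality of that construction; see [BO] for a much more general enriched framework. Comparing the diagonal of a square with its sides is the familiar Eckmann–Hilton device [EH].

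The only result we quote is that geometric realization preserves products: for simplicial compactly generated spaces, the projections give a homeomorphism $|X\times Y|\cong|X|\times|Y|$ [Ma, Theorem 11.5].

## 2. The maps

For a Waldhausen category $\mathcal C$, put $K\mathcal C=\Omega|wS_\bullet\mathcal C|$. In our module categories the weak equivalences are the isomorphisms, and the cofibrations are the maps that are split injective on underlying modules.

As in [KM], we fix models in which the canonical isomorphism $\sigma_*F'\cong F$ is the identity, so that the loops in the theorem can be concatenated. For example, present projective modules by idempotent matrices and extend scalars entry by entry.

### Natural equivalences give homotopies

A natural weak equivalence $\alpha\colon\Phi_0\to\Phi_1$ of exact functors $\mathcal C\to\mathcal D$ may be viewed as a functor $C_\alpha\colon[1]\times\mathcal C\to\mathcal D$. Applied to each entry of a diagram, it gives a simplicial functor

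$$[1]\times wS_\bullet\mathcal C\longrightarrow wS_\bullet\mathcal D .$$

Realizing and looping gives a based homotopy

$$\alpha_s\colon K\mathcal C\to K\mathcal D\quad(0\le s\le1),\qquad \alpha_0=K\Phi_0,\quad\alpha_1=K\Phi_1.$$

It is constant if $\alpha$ is an identity.

Let $\beta\colon\Psi_0\to\Psi_1$ be a natural weak equivalence of exact functors out of $\mathcal D$. The horizontal composite $\beta\cdot\alpha\colon\Psi_0\Phi_0\to\Psi_1\Phi_1$ has component $\beta(\Phi_1X)\circ\Psi_0(\alpha(X))$ at $X$.

**Lemma 1.** $(\beta\cdot\alpha)_s=\beta_s\circ\alpha_s$ *for every $s$.*

*Proof.* By definition, $C_{\beta\cdot\alpha}=C_\beta\circ(\mathrm{pr}_{[1]},C_\alpha)$. Apply this equality entrywise, realize and loop. Realization preserves products, so $(\mathrm{pr}_{[1]},C_\alpha)$ becomes $(s,x)\mapsto(s,\alpha_s(x))$. ∎

### The definition of $\langle a\rangle$

Let $\operatorname{Aut}_B$ be the category of pairs $(M,g)$ with $M\in\mathcal P(B)$ and $g$ an automorphism of $M$. The forgetful functor $U\colon\operatorname{Aut}_B\to\mathcal P(B)$ has the tautological automorphism $\varepsilon(M,g)=g$. The *coassembly map* is

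$$c\colon K(\operatorname{Aut}_B)\to LK(B),\qquad c(x)(s)=\varepsilon_s(x).$$

This is the map described one simplex at a time in [KM, §2.2].

A natural automorphism $a$ of an exact functor $\Phi\colon\mathcal E\to\mathcal P(B)$ gives an exact functor

$$\Phi^a\colon\mathcal E\to\operatorname{Aut}_B,\qquad X\mapsto(\Phi X,a(X)).$$

Following [KM], set $\langle a\rangle=c\circ K\Phi^a$. By Lemma 1,

$$\langle a\rangle(x)(s)=\varepsilon_s(K\Phi^a(x))=a_s(x).\tag{1}$$

### Invertibility

**Lemma 2.** *Let $f$ be an endomorphism of any right $A$-module $M$, with $p(f)=0$ for some $p\in S$. Then $t-f$ is invertible on $M\otimes_AR$, and $1-tf$ is invertible on $M\otimes_AR'$.*

*Proof.* Write $p=\sum_{i=0}^nb_it^i$. The operators $t,f,b_i$ on $M\otimes_AA[t]$ generate a commutative ring. Since $p(f)=0$, in this ring we have

$$p(t)=\sum_i b_i\,(t^i-f^i),\qquad \tilde p(t)=\sum_i b_it^{n-i}\bigl(1-(tf)^i\bigr).$$

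So $t-f$ divides $p(t)$, which is inverted in $R$, and $1-tf$ divides $\tilde p(t)$, which is inverted in $R'$. ∎

Thus $\tau(t)$ and $\zeta(t)$ are defined.

## 3. Proof of the theorem

Consider the natural automorphisms

$$u=t-f,\qquad z=\sigma_*(1-tf)^{-1}=(1-t^{-1}f)^{-1}=tu^{-1}$$

of $F$. We have $\tau(t)=\langle u\rangle$. By (1) and Lemma 1, $\zeta(t^{-1})=\langle z\rangle$.

Since $z$ commutes with $u$, it defines a natural automorphism $\hat z$ of the torsion functor $F^u\colon\mathcal E\to\operatorname{Aut}_R$. For $(r,s)\in[0,1]^2$, define

$$W(r,s)\colon\ K(\mathcal E)\xrightarrow{\ \hat z_s\ }K(\operatorname{Aut}_R)\xrightarrow{\ \varepsilon_r\ }K(R).$$

By Lemma 1, two sides of this square are the zeta function and the torsion:

$$W(0,s)=KU\circ\hat z_s=z_s,\qquad W(r,1)=\varepsilon_r\circ KF^u=u_r.\tag{2}$$

The same lemma computes the diagonal:

$$W(s,s)=(\varepsilon\cdot\hat z)_s=(uz)_s=t_s.\tag{3}$$

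Let $\gamma\colon[0,1]\to[0,1]^2$ be the broken path $(0,0)\to(0,1)\to(1,1)$. For $0\le\lambda\le1$, put

$$H_\lambda(x)(s)=W\bigl((1-\lambda)\gamma(s)+\lambda(s,s)\bigr)(x).$$

Then $H_0=\zeta(t^{-1})*\tau(t)$ by (2), and $H_1=\langle t\rangle$ by (3). Since $W(0,0)=W(1,1)=KF$, every $H_\lambda(x)$ is a loop based at $KF(x)$. ∎

## 4. The other forms of the identity

The theorem is now proved. For completeness we also derive the based, reduced and chain-level forms given in [KM].

### Based loops and reduced K-theory

Since $Y=K(R)$ is a loop space, there is a standard projection $\pi\colon LY\to\Omega Y$. It multiplies a loop $\ell$ pointwise by $\ell(0)^{-1}$, then moves the base point along the canonical path from $\ell(0)\ell(0)^{-1}$ to the unit. Let $\widetilde K(\mathcal E)$ be the homotopy fibre of $K(\mathcal E)\to K(A)$.

**Corollary.** *After projection to based loops, $\zeta(t^{-1})*\tau(t)\simeq\langle t\rangle$ as maps $K(\mathcal E)\to\Omega K(R)$. On $\widetilde K(\mathcal E)$, the classes of $\tau(t)$ and $\zeta(t^{-1})$ are additive inverses. In particular, the restricted torsion factors through $\Omega K(R')$ up to homotopy.*

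*Proof.* Let $\mathcal M$ be the space of based maps $K(\mathcal E)\to Y$. The homotopy $H$ gives the identity in $\pi_1(\mathcal M,KF)$. Composition with $\pi$ applies the continuous map $g\mapsto g\cdot(KF)^{-1}$ and then changes the base point. It is therefore a homomorphism

$$\pi_1(\mathcal M,KF)\to\pi_1(\mathcal M,*)=[K(\mathcal E),\Omega Y].$$

This proves the first claim.

Multiplication by $t$ does not involve $f$, so $\langle t\rangle$ factors through $K(A)$ and is null on $\widetilde K(\mathcal E)$. The projection $\pi$ commutes with the loop map $K(\sigma)$. Hence on $\widetilde K(\mathcal E)$ we have

$$\tau(t)\simeq-\zeta(t^{-1})=\Omega K(\sigma)\circ(-\zeta(t)).\qquad∎$$

### Chain complexes

Let $\operatorname{Ch}(B)$ be the Waldhausen category of non-negatively graded perfect complexes of projective $B$-modules, with quasi-isomorphisms as weak equivalences. For strict base change, use column-finite idempotent matrices. Let $\mathcal E_{\rm ch}$ consist of pairs $(P,f)$, where $P\in\operatorname{Ch}(A)$ and $f$ is a chain endomorphism with $p(f)=0$ on $H_*(P)$ for some $p\in S$. Define $F$ and $F'$ as before.

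The rings $R$ and $R'$ are central localizations of $A[t]$, so they are flat over $A$. Lemma 2, applied to $H_*(P)$, shows that $u=t-f$ and $1-tf$ are natural quasi-isomorphisms of $F$ and $F'$ respectively.

The definition of $\langle a\rangle$ and formula (1) carry over, with self-quasi-isomorphisms in place of automorphisms. Since $1-tf$ need not have a strict inverse, [KM] define $\zeta(t)$ as the *reverse* of the loop $\langle1-tf\rangle$. As before, $\tau(t)=\langle u\rangle$.

**Theorem** ([KM, Theorem 6.9]). *These maps extend the previous ones up to fibrewise homotopy, and*

$$\zeta(t^{-1})*\tau(t)\simeq\langle t\rangle\colon K(\mathcal E_{\rm ch})\to LK(\operatorname{Ch}(R))$$

*over $K(\operatorname{Ch}(A))\to K(\operatorname{Ch}(R))$.*

*Proof.* Put $y=1-t^{-1}f=t^{-1}u$, so that $\zeta(t^{-1})$ is the reverse of $\langle y\rangle$. Let $\theta$ be multiplication by $t$, viewed as an automorphism of the identity functor of $\operatorname{Ch}(R)$. Set $V(r,s)=\theta_r\circ y_s$. Lemma 1 gives

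$$V(0,s)=y_s,\qquad V(s,s)=(ty)_s=u_s,\qquad V(r,1)=t_r.$$

So the path $(0,1)\to(0,0)\to(1,1)$ gives $\zeta(t^{-1})*\tau(t)$, and the segment $(0,1)\to(1,1)$ gives $\langle t\rangle$. The straight-line homotopy between these paths fixes their endpoints, where $V=KF$. This proves the identity.

On modules placed in degree zero, $\tau(t)$ and $\langle t\rangle$ restrict to the earlier maps. For $\zeta$, run the square of §3 with the commuting automorphisms $1-tf$ and $(1-tf)^{-1}$ of $F'$. Its diagonal is constant, so reversing the loop agrees with inverting the automorphism, up to fibrewise homotopy. ∎

### Removing the torsion hypothesis

Section 3 uses $S$ only to know that $\sigma$ exists and that $t$, $t-f$ and $1-tf$ are invertible over the relevant rings. Take instead $R'=A[[t]]$ and $R=A((t^{-1}))$. For *every* endomorphism $f$ of a finitely generated projective module, $1-tf$ has inverse $\sum_{k\ge0}t^kf^k$ over $R'$. Hence $t-f=t\,\sigma_*(1-tf)$ is invertible over $R$. The same proof therefore gives

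$$\zeta(t^{-1})*\tau(t)\simeq\langle t\rangle\colon K(\operatorname{End}_A)\longrightarrow LK\bigl(A((t^{-1}))\bigr)$$

on the whole endomorphism category of any ring $A$.
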